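\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vr}{\operatorname{vr}}

\begin{document}

\title{A sharp quantitative affine Orlicz P\'olya-Szeg\H{o} principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. Lin proved that symmetric decreasing rearrangement does not increase the Orlicz-Sobolev affine energy. We show that the deficit in this principle controls the squared distance of the level sets from homothets of a single ellipsoid. The exponent two is optimal for every Orlicz function, and the constant depends only on the dimension. Under nondegeneracy assumptions, the deficit also controls the squared $L_1$ distance of the function from an affine image of its rearrangement. As consequences, we obtain sharp stability for the Orlicz-Petty projection inequality for Lipschitz star bodies, and for the affine Sobolev inequality on $BV$, where it was conjectured by Nguyen.

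\section{Introduction}

The classical P\'olya-Szeg\H{o} principle compares the Dirichlet integral of a function $f$ on $\R^n$, $n\geq2$, with that of its symmetric decreasing rearrangement $f^\star$. Its equality cases are due to Brothers and Ziemer \cite{BZ}, and quantitative forms were given in \cite{CEFT,BCFP}. The stronger affine $L_p$ principle originates with Zhang \cite{Zhang} and Lutwak, Yang and Zhang \cite{LYZ02}. It was completed in \cite{CLYZ} and extended in \cite{HSX,Nguyen,LRZ}.

Throughout, $\phi:\R\to[0,\infty)$ is convex, $\phi(0)=0$, $\phi\not\equiv0$, and $\Phi(t)=\max\{\phi(t),\phi(-t)\}$. For a bounded open set $G$, the space $W_0^{1,\Phi}(G)$ consists of the $f\in W^{1,1}(\R^n)$ that vanish outside $G$ and satisfy $\int\Phi(|\nabla f|/\lambda)dx<\infty$ for some $\lambda>0$. For such an $f\not\equiv0$, put
$$F_f(y)=\frac1{|G|}\int\phi(y\cdot\nabla f)\,dx,\qquad B_\phi(f)=\{F_f\leq1\},\qquad \E_\phi(f)=|B_\phi(f)|^{-1/n}.$$
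The convex body $B_\phi(f)$ is the {\it Orlicz-Sobolev affine ball} and $\E_\phi(f)$ is the {\it Orlicz-Sobolev affine energy}. The domain of $f^\star$ is the centered ball $G^\star$ of volume $|G|$. Under mild conditions on $\phi$, Lin \cite{Lin} proved for $f\geq 0$ that
\begin{equation}\label{lin}
\E_\phi(f^\star)\leq\E_\phi(f).
\end{equation}
Lin and Xi \cite{LX} characterized equality for strictly convex $\phi$, under assumptions on $G$ and on the critical set of $f$.

We know of no quantitative form of (\ref{lin}) for general $\phi$. The closest results rest on B\"or\"oczky's stability theorem \cite{Bor} for the Orlicz-Petty projection inequality for convex bodies, and their exponents grow with $n$. They include Wang's quantitative affine $L_p$ principle \cite{Wang} and Nguyen's estimate \cite{Nguyen} for the affine Sobolev inequality on $BV$. They also include Mar\'in Sola's affine Faber-Krahn estimates \cite{MS}, where the asymmetry appears to the power $1680(n+p)$ if $p\neq2$. Optimal exponents have recently been found for the affine $L_p$ Sobolev inequality with $1<p<n$ \cite{FLZ,FLY}, and for the Blaschke-Santal\'o inequality for symmetric bodies \cite{BPS}.

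Let $r$ be the radius of a ball of volume $|B_\phi(f)|$. We define the {\it deficit} of $f$ by
$$\delta_\phi(f)=1-F_{f^\star}(re_1).$$
Then (\ref{lin}) says exactly that $\delta_\phi(f)\geq0$. If $t\phi'(t)\leq q\phi(t)$ for almost all $t$, then
\begin{equation}\label{def}
1-\frac{\E_\phi(f^\star)}{\E_\phi(f)}\leq\delta_\phi(f)\leq q\left(1-\frac{\E_\phi(f^\star)}{\E_\phi(f)}\right),
\end{equation}
because $s^q\leq F_{f^\star}(sy)\leq s$ for $y\in\partial B_\phi(f^\star)$ and $0\leq s\leq1$. For a set $L$ of finite positive volume and a convex body $E$, let
$$\alpha(L,E)=\inf\{|L\triangle(x+sE)|/|L|:\ x\in\R^n,\ s>0,\ |sE|=|L|\}.$$
We put $\alpha(L,E)=0$ if $|L|=0$. Let $\alpha(L)$ be the infimum of $\alpha(L,E)$ over all ellipsoids $E$, and write $[f]_h=\{f>h\}$.

\begin{thm}\label{T1}
There is a constant $C_n$, depending only on $n$, such that for every $\phi$ and every nonnegative $f\in W_0^{1,\Phi}(G)$, $f\not\equiv0$,
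\begin{equation}\label{main}
\alpha(B_\phi(f),E)^2+\frac1{|G|}\int_{G^\star}\alpha\big([f]_{f^\star(x)},E\big)^2\,\phi\big(r\,\partial_1f^\star(x)\big)\,dx\leq C_n\,\delta_\phi(f),
\end{equation}
where $E$ is the inertia ellipsoid of $B_\phi(f)$. For no $\phi$ can the exponent $2$ in the integral be lowered.
\end{thm}

The weight $\phi(r\partial_1f^\star)/|G|$ has total mass $1-\delta_\phi(f)$. So, for a small deficit, (\ref{main}) bounds a mean square of the asymmetries of the level sets. In this generality their centers cannot be controlled. The deficit vanishes in the plateau examples of \cite{BZ}, and for $\phi(t)=|t|$ it vanishes whenever all level sets are balls. When such degeneracies are excluded, we control $f$ itself.

\begin{thm}\label{T2}
In Theorem \ref{T1}, suppose that $f^\star$ is Lipschitz and that, for some $c_0>0$, one of the following holds.

{\rm(a)} $|\nabla f^\star|\geq c_0$ a.e. in $G^\star$, and $\phi''$ is locally bounded below by positive constants on $(0,\infty)$ or on $(-\infty,0)$.

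{\rm(b)} $|\nabla f^\star(x)|\geq c_0|x|$ a.e. in $G^\star$, and $\phi''$ is locally bounded below by positive constants on $\R$.

\noindent Then there is a volume preserving affine map $T$ with
$$\|f\circ T-f^\star\|_1\leq C(n,\phi,f^\star)\,\delta_\phi(f)^{1/2}.$$
The exponent $1/2$ is optimal.
\end{thm}

Here $\phi''$ is the distributional derivative. For $\phi(t)=|t|^p$ we prove more. Let $\E_p(f)$ be the constant multiple of $(\int_{S^{n-1}}\|\nabla_vf\|_p^{-n}dv)^{-1/n}$ that equals $\|\nabla f\|_p$ for radial $f$, and let $f^\star=|f|^\star$.

\begin{thm}\label{T3}
If $p\geq1$ and $f\in W^{1,p}(\R^n)$, $f\not\equiv0$, then
$$\E_p(f)-\E_p(f^\star)\leq\inf_{T\in SL(n)}\|\nabla(f\circ T)\|_p-\|\nabla f^\star\|_p\leq C(n,p)\big(\E_p(f)-\E_p(f^\star)\big).$$
For $p=1$ this holds for all nonzero $f\in L^{n/(n-1)}(\R^n)$ of finite total variation.
\end{thm}

Euclidean stability estimates therefore pass to the affine setting with no loss in the exponent. This confirms Nguyen's conjecture and lowers the Faber-Krahn exponent $1680(n+p)$ to $2$ (Corollary \ref{C3}). Our constants are not explicit, since we use compactness.

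\section{Outline of the proof}

The proofs in \cite{HJM,Nguyen,MS} use a centroid body to turn the affine energy into an anisotropic Dirichlet integral, which relies on the homogeneity of $|t|^p$. We keep this idea but replace the centroid body by the zonoid trimmed regions \cite{KM} of a probability measure $\nu$ on $K=B_\phi(f)$. These are also the metronoids of \cite{HSW}. We call $\nu$ admissible if they are all at least as large as those of the uniform measure on the sphere of radius $r$. For such a measure, $F_{f^\star}(re_1)\leq\int F_f\,d\nu\leq1$. This comes from applying convex duality and the anisotropic isoperimetric inequality on each level set, a method that goes back to Klimov \cite{Klimov}. Three further steps are needed.

Firstly, the equilibrium measure of a planar convex body is admissible, with an explicit gain unless the body is an ellipse. In higher dimensions we construct admissible measures by Schwarz symmetrization along two-dimensional planes. The construction does not involve $\phi$.

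Secondly, when $K$ is close to a ball, a suitable sequence of planes yields an admissible measure whose distance from the uniform measure is linear in the distance from $K$ to the ball.

Thirdly, we add up the gains of parallel planar sections and show, by spherical harmonics, that they control the distance from $K$ to an ellipsoid. The theorem of Figalli, Maggi and Pratelli \cite{FMP10} then carries this estimate over to the level sets.

\section{Notation and preliminary results}

Let $B_n$ be the unit ball, $\omega_n=|B_n|$, and $\sigma$ the uniform probability measure on the unit sphere of the space under consideration. For a compact convex set $K$ in a $k$-dimensional space, $\vr(K)=(|K|/\omega_k)^{1/k}$. We write $W_q$ for the $q$-Wasserstein distance. Norms $\|\cdot\|_2$ on circles and spheres refer to probability measures. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$. We fix a sufficiently small $d_0=d_0(n)>0$, which may be decreased finitely many times.

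\subsection{Convex bodies}

Our general reference is \cite{Sch}. The support, radial and gauge functions of $K$ are $h_K$, $\rho_K$ and $\|\cdot\|_K$, and $v_K$ is its outer unit normal. If $|K|=\omega_n$, let
$$I(K)=\int_K|y|^2dy-\int_{B_n}|y|^2dy=\int_{K\triangle B_n}\big||y|^2-1\big|\,dy.$$
Then $|K\triangle B_n|^2\leq CI(K)$. If $cB_n\subset K\subset CB_n$, put $b=\|\cdot\|_K^2-|\cdot|^2$. By polar coordinates, $I(K)$ is comparable to $\|\rho_K-1\|_2^2$ and to $\|b\|_2^2$.

If $I(K)\leq d^2\leq d_0^2$, convexity shows that $K$ is within Hausdorff distance $Cd^{1/n}$ of $B_n$. Hence $|v_K(y)-y|\leq Cd^{1/(2n)}$ on $\partial K$, and
\begin{equation}\label{lip}
\operatorname{Lip}(b|_{2B_n})\leq Cd^{1/(2n)}.
\end{equation}

We call $K$ {\it isotropic} if $|K|=\omega_n$, its centroid is the origin, and its inertia ellipsoid is a ball. Every convex body has an isotropic affine image, and isotropic bodies satisfy $cB_n\subset K\subset CB_n$ \cite{KLS}.

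\subsection{Sets of finite perimeter and Sobolev functions}

For a set $L\subset\R^k$ of finite perimeter $P(L)$ and finite volume, and a compact convex set $Z$, let $P_Z(L)=\int_{\partial^*L}h_Z(v_L)\,d\mathcal H^{k-1}$. This does not change when $Z$ is translated. By \cite[Theorem 1.1]{FMP10}, for every convex body $Z$,
\begin{equation}\label{fmp}
P_Z(L)\geq\vr(Z)\,P(L^\star)\big(1+c_k\,\alpha(L,Z)^2\big),
\end{equation}
where $L^\star$ is a ball of volume $|L|$ and $c_k>0$ depends only on $k$.

The set $B_\phi(f)$ is closed by Fatou's lemma. It is bounded because each directional derivative of $f$ takes both signs. Replacing $f(x)$ by $\lambda f(Tx)$, with $\lambda>0$ and $T\in GL(n)$, changes neither side of (\ref{main}). {\it In Sections 4--6 we therefore take $|G|=1$}, so that $F_f(y)=\int\phi(y\cdot\nabla f)dx$.

There are nonnegative measures $\mu_\pm$ on $[0,\infty)$, the two halves of $\phi''$, such that
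\begin{equation}\label{rep}
\phi(t)=\int(t-a)_+\,d\mu_+(a)+\int(-t-a)_+\,d\mu_-(a).
\end{equation}

\subsection{Trimmed bodies}

For a compactly supported probability measure $\nu$ on $\R^k$ and $0\leq\tau\leq1$, define the compact convex set
$$M_\tau(\nu)=\left\{\int y\,\psi(y)\,d\nu(y):\ 0\leq\psi\leq1,\ \int\psi\,d\nu=\tau\right\}.$$
The definition gives $M_{1-\tau}(\nu)=\int y\,d\nu-M_\tau(\nu)$ and
\begin{equation}\label{dual}
\int(a+y\cdot\xi)_+\,d\nu(y)\geq\tau a+h_{M_\tau(\nu)}(\xi),\qquad a\in\R,\ \xi\in\R^k.
\end{equation}
Transferring $\psi$ through a coupling shows that the Hausdorff distance between $M_\tau(\nu)$ and $M_\tau(\nu')$ is at most $W_1(\nu,\nu')$. The trimmed body of a mixture of measures contains the Minkowski average of their trimmed bodies. So, by the Brunn-Minkowski inequality, $\vr(M_\tau(\nu))$ is concave in $\nu$.

For $k\geq2$, $a\in[-1,1]$ and $\tau=\sigma\{\theta_1>a\}$, put
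$$m_k(\tau)=\int_{\{\theta_1>a\}}\theta_1\,d\sigma,\qquad w_k(\tau)=\int(\theta_1-a)_+\,d\sigma-(-a)_+.$$
Then $M_\tau(\sigma)=m_k(\tau)B_k$. Both functions are symmetric about $1/2$, $m_k$ is concave, and $0\leq w_k\leq m_k$. For $k=2$ and $x=\pi\tau\leq\pi/2$, we have $m_2=\pi^{-1}\sin x$ and $w_2=\pi^{-1}(\sin x-x\cos x)$. Since $x\geq\sin x\cos x$, it follows that
\begin{equation}\label{w2}
w_2(\tau)\leq m_2(\tau)\sin^2(\pi\tau).
\end{equation}

\subsection{Planar convex bodies}

Let $A\subset\mathbb C$ be a convex body. Let $\Gamma(z)=az+\sum_{j\geq0}a_jz^{-j}$, $a>0$, map $\{|z|>1\}$ conformally onto the complement of $A$. Its boundary values $\gamma_A(t)=\Gamma(e^{it})$ parametrize $\partial A$. By Rad\'o's theorem they depend continuously on $A$ in the uniform norm. The area theorem states that $\vr(A)^2=a^2-\sum j|a_j|^2$. See \cite[Chapters 1 and 2]{Pom} for these facts.

Let $\nu_A$ be the image of $dt/2\pi$ under $\gamma_A$, which is the equilibrium measure of $A$, and let
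$$\eta(A)=\Big(\sum_{j\geq2}|a_j|^2\Big)^{1/2}.$$
Then $\eta(A)\leq\operatorname{diam}A$, and $\eta(A)=0$ if and only if $A$ is an ellipse. If $A$ is a point or a segment, we let $\gamma_A$ be constantly the point of $A$ nearest to the origin, and we put $\eta(A)=0$.

\begin{lem}\label{plane}
If $\varrho=\vr(A)>0$ and $\kappa=\frac12\min\{1,\eta(A)^2/\varrho^2\}$, then
$$\vr(M_\tau(\nu_A))\geq\varrho\,\big(m_2(\tau)+\kappa\,w_2(\tau)\big),\qquad 0\leq\tau\leq1.$$
\end{lem}

\begin{proof}
Let $x=\pi\tau\in(0,\pi)$. The closed curve $s\mapsto\frac1{2\pi}\int_{s-x}^{s+x}\gamma_A(t)dt$ lies in $M_\tau(\nu_A)$. Its velocity is the nonzero chord $(\gamma_A(s+x)-\gamma_A(s-x))/2\pi$. Since $A$ is convex, the direction of this chord turns monotonically and makes one full turn. The curve therefore bounds a convex subset of $M_\tau(\nu_A)$. Computing the enclosed area from the Fourier series and using the area theorem, we get
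$$\vr(M_\tau(\nu_A))^2\geq m_2(\tau)^2\left(\varrho^2+\sum_{j\geq2}j|a_j|^2\Big(1-\frac{\sin^2jx}{j^2\sin^2x}\Big)\right).$$
For $j\geq2$,
$$1-\frac{\sin^2jx}{j^2\sin^2x}=\frac2{j^2}\sum_{l,l'=1}^j\sin^2((l-l')x)\geq\frac{4(j-1)}{j^2}\sin^2x\geq\frac2j\sin^2x.$$
Thus $\vr(M_\tau(\nu_A))^2\geq m_2(\tau)^2(\varrho^2+2\eta(A)^2\sin^2x)$. Now use (\ref{w2}) and the inequality $\sqrt{1+2s}\geq1+s/2$ for $0\leq s\leq1$.
\end{proof}

\begin{lem}\label{conj}
If $\frac R2B_2\subset A\subset2RB_2$, then, with an absolute constant $C$,
$$\|\gamma_A-Re^{it}\|_2\leq CR^{-1}\big\||\gamma_A|^2-R^2\big\|_2.$$
\end{lem}

\begin{proof}
The function $\log(\Gamma(z)/Rz)$ is holomorphic for $|z|>1$, continuous up to the circle, and real at infinity. By Parseval's identity, the $L_2$ norm of its imaginary part on the circle is at most that of its real part, which is $\log(|\gamma_A|/R)$. Exponentiating gives the claim.
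\end{proof}

\section{Schwarz symmetrization}

Given a subspace $H$, write $y=(y',y'')\in H^\perp\times H$. The symmetral $S_HK$ is obtained by replacing each section $K_{y'}=\{y'':(y',y'')\in K\}$ by the centered ball in $H$ of radius $\varrho(y')=\vr(K_{y'})$. Let $K'$ be the projection of $K$ onto $H^\perp$. For a function $f\geq0$, $S_Hf$ is obtained by rearranging each $f(x',\cdot)$. The symbol $\Ex$ denotes the average over two-dimensional subspaces $H$, which we identify with $\mathbb C$.

\subsection{Schwarz symmetrization of convex bodies}

The map $S_H$ is continuous on convex bodies and preserves convexity, strict convexity and volume. Moreover $I(S_HK)\leq I(K)$, with equality only if $S_HK=K$.

\begin{lem}\label{contr}
If $|K|=\omega_n$ and $I(K)\leq d_0^2$, then $\Ex\,[I(K)-I(S_HK)]\geq cI(K)$.
\end{lem}

\begin{proof}
Let $S_u$ be Steiner symmetrization in a direction $u\in H$. Since $S_HS_uK=S_HK$, we have $I(S_HK)\leq I(S_uK)$. If the chord of $K$ over $x'\in u^\perp$ has endpoints $y,z$, then
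$$I(K)-I(S_uK)=\int\frac{(|y|^2-|z|^2)^2}{4|y-z|}\,dx'.$$
Average over $u$. By the area formula, the measure $dx'du$ on chords is a constant multiple of
$$|v_K(y)\cdot u|\,|v_K(z)\cdot u|\,|y-z|^{1-n}\,d\mathcal H^{n-1}(y)\,d\mathcal H^{n-1}(z).$$
As $K$ is close to $B_n$, this density is at least $c$ when the angle between $y$ and $z$ is at least $\pi/3$. Hence
$$\Ex\,[I(K)-I(S_HK)]\geq c\iint_{\theta\cdot\theta'\leq1/2}\big(\rho_K(\theta)^n-\rho_K(\theta')^n\big)^2\,d\sigma\,d\sigma.$$
For any two directions, the directions at angle at least $\pi/3$ from both have measure at least $1/3$. By the triangle inequality we may thus drop the restriction $\theta\cdot\theta'\leq1/2$ at the cost of a constant. The unrestricted integral equals $2\|\rho_K^n-1\|_2^2$, which is at least $cI(K)$.
\end{proof}

\subsection{Schwarz symmetrization of functions}

Let $f\in W^{1,1}(\R^n)$ be nonnegative with bounded support, let $\dim H=k\geq2$, and put $g=S_Hf$. Then $g\in W^{1,1}(\R^n)$ by \cite[Section 8]{BS}.

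\begin{lem}\label{fiber}
Let $\nu$ be a compactly supported probability measure on $H$, let $\varrho>0$, and let $\kappa\geq0$ be a bounded Borel function on $[0,\infty)$. Suppose that for almost all $x'$ and $h>0$, for all $\tau$ and for both signs, the set $L=\{f(x',\cdot)>h\}$ satisfies
\begin{equation}\label{hyp}
P_{\pm M_\tau(\nu)}(L)\geq\varrho\,\big(m_k(\tau)+\kappa(h)w_k(\tau)\big)P(L^\star).
\end{equation}
Then for $y=(y',y'')$ with $|y''|=\varrho$,
$$\int(1+\kappa(g))\,\phi(y\cdot\nabla g)\,dx\leq\int F_f(y',z)\,d\nu(z)+\int\kappa(g)\,\phi(y'\cdot\nabla'g)\,dx.$$
\end{lem}

\begin{proof}
All integrands are nonnegative. By (\ref{rep}) and reflection in the origin, we may assume $\phi(t)=(t-a)_+$ with $a\geq0$. Then only the sets $\{f>0\}$ and $\{g>0\}$ contribute.

We need two facts, valid for almost every $x'$. First, for all bounded Borel functions $\psi$,
\begin{equation}\label{flux}
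\int\psi(f)\nabla'f\,dx''=\int\psi(g)\nabla'g\,dx''.
\end{equation}
To see this, differentiate $\int\Psi(f)dx''=\int\Psi(g)dx''$ in $x'$, where $\Psi(0)=0$ and $\Psi'$ runs through a countable dense subset of $C_c(\R)$.

Second, $\nabla'g$ and $|\nabla''g|$ are, almost everywhere in the fiber, functions of the value of $g$. Indeed, both are radial in $x''$, so only level sets of positive measure need attention. On such a set $\nabla''g=0$ a.e. Also $\nabla'g$ is a.e. constant there, because the gradient of the Sobolev function $(x',p,q)\mapsto g(x',p)-g(x',q)$ vanishes a.e. on its zero set.

Fix such an $x'$, and write $y'\cdot\nabla'g-a=A(g)$ and $|\nabla''g|=s(g)$. Let $\tau(h)=\sigma\{A(h)+\varrho s(h)\theta_1>0\}$. By the definitions of $m_k$ and $w_k$,
\begin{equation}\label{theta}
\Theta:=\int(A+\varrho s\theta_1)_+\,d\sigma=\tau A+\varrho s\,m_k(\tau),\qquad \Theta-A_+=\varrho s\,w_k(\tau).
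\end{equation}
By (\ref{dual}),
\begin{equation}\label{point}
\int\phi\big((y',z)\cdot\nabla f\big)\,d\nu(z)\geq\tau(f)\,(y'\cdot\nabla'f-a)+h_{M_{\tau(f)}(\nu)}(\nabla''f).
\end{equation}
Integrate over $\{f(x',\cdot)>0\}$. By (\ref{flux}) and equimeasurability, the first term on the right gives $\int_{\{g>0\}}\tau(g)A(g)dx''$. By the co-area formula and (\ref{hyp}), the second gives
$$\int_0^\infty P_{-M_{\tau(h)}(\nu)}(\{f(x',\cdot)>h\})\,dh\geq\int\varrho\,s(g)\big(m_k(\tau(g))+\kappa(g)w_k(\tau(g))\big)\,dx''.$$
By (\ref{theta}), the sum is at least the integral of $\Theta+\kappa(\Theta-A_+)$, evaluated at $g$, over $\{g(x',\cdot)>0\}$. Now $\Theta(g)$ is the average of $\phi(y\cdot\nabla g)$ over spheres in the fiber, and $A_+(g)=\phi(y'\cdot\nabla'g)$. Rearranging and integrating in $x'$ completes the proof.
\end{proof}

\section{Definition and basic properties of admissible measures}

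\begin{definition}
A probability measure $\nu$ on a convex body $K\subset\R^n$ is {\it admissible} for $K$ if $\vr(M_\tau(\nu))\geq\vr(K)\,m_n(\tau)$ for all $\tau\in[0,1]$.
\end{definition}

Admissibility is preserved by affine maps and by joint limits of bodies and measures. We have $M_\tau(\nu)\subset\tau\operatorname{conv}(\operatorname{supp}\nu)$, and $m_n(\tau)/\tau\to1$ as $\tau\to0$. Hence an admissible measure satisfies
\begin{equation}\label{supp}
\operatorname{conv}(\operatorname{supp}\nu)=K.
\end{equation}

From now on $\dim H=2$, unless stated otherwise. Let $\tilde\nu$ be a probability measure on $S_HK$ with marginal $\mu$ on $H^\perp$. Its {\it lift} is the measure $\nu$ on $\partial K$ with marginal $\mu$ and conditional measures $\nu_{K_{y'}}$.

\begin{lem}\label{lift}
The lift satisfies $|M_\tau(\nu)|\geq|M_\tau(\tilde\nu)|$ for all $\tau$. Every convex body has an admissible measure.
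\end{lem}

\begin{proof}
Averaging $\tilde\nu$ over the rotations of $H$ preserves $\mu$ and does not decrease $|M_\tau(\tilde\nu)|$. We may thus assume that $\tilde\nu$ is invariant, so that the sections of $M_\tau(\tilde\nu)$ are centered discs.

Let $x=\int y\psi\,d\tilde\nu\in M_\tau(\tilde\nu)$, and let $\tau(y')$ be the conditional mean of $\psi$ given $y'$. Each conditional measure of $\tilde\nu$ is a mixture of uniform measures on circles of radius at most $\varrho(y')$. As $m_2$ is concave,
$$x'=\int y'\tau(y')\,d\mu,\qquad |x''|\leq\int\varrho(y')\,m_2(\tau(y'))\,d\mu.$$
The section of $M_\tau(\nu)$ over $x'$ contains the Minkowski integral $\int M_{\tau(y')}(\nu_{K_{y'}})\,d\mu$. By Lemma \ref{plane} and the Brunn-Minkowski inequality, its volume radius is at least $|x''|$. Fubini's theorem gives the first claim.

For the second, let $|K|=\omega_n$ and minimize $I$ over the closure of the family of iterated symmetrals of $K$. A minimizer is fixed by every $S_H$, so it is $B_n$. Thus some iterated symmetrals $K_j$ converge to $B_n$. Project $\sigma$ radially onto $\partial K_j$ and lift it successively to $K$. By the first claim, every weak limit of the resulting measures is admissible.
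\end{proof}

\begin{pro}\label{near}
If $|K|=\omega_n$ and $I(K)\leq d^2$, where $0<d\leq d_0$, then $K$ has an admissible measure $\nu$ with
$$W_1(\nu,\sigma)\leq Cd,\qquad W_2(\nu,\sigma)\leq Cd\sqrt{\log(1/d)}.$$
\end{pro}

\begin{proof}
By approximation we may assume that $K$ is strictly convex. Then $S_HK$ is strictly convex, and $|y''|=\varrho(y')$ on $\partial S_HK$. Let $0<\lambda\leq\lambda_0$, where $\lambda_0$ is a small absolute constant.

{\it Step 1: a Lipschitz majorant.} Let $\Sigma=(K\cup B_n)\setminus\operatorname{int}(K\cap B_n)$, a compact set containing $\partial K$. Define the $\lambda$-Lipschitz function
$$\beta(x)=\max\Big\{\sqrt d,\ \max_{y\in\Sigma}\big(\big||y|^2-1\big|^{1/2}-\lambda|x-y|\big)\Big\},\qquad x\in\R^n.$$
We claim that
\begin{equation}\label{beta}
\int\beta^4\,d\sigma\leq C_\lambda d^2,
\end{equation}
where $C_\lambda$ depends on $n$ and $\lambda$.

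Let $y\in\Sigma$ and $t=||y|^2-1|^{1/2}>0$. Since $1$ lies between $\|y\|_K^2$ and $|y|^2$, we have $t^2\leq|b(y)|$. The function $x\mapsto b(x)+|x-y|^2$ is convex. The absolute value of a convex function at the center of a ball is at most $C$ times its mean absolute value on the ball \cite[Section 6.3]{EG}. Use the ball about $y$ of radius $ct$, with $c$ so small that the quadratic term is absorbed. We find that the mean of $|b|$ on this ball is at least a constant times $t^2$.

If $x\in S^{n-1}$ and $|x-y|\leq t/\lambda$, the radial projection of that ball lies in the cap of radius $Ct/\lambda$ about $x$. By the homogeneity of $b$, we get $t^2\leq C_\lambda\mathcal Mb(x)$, where $\mathcal M$ is the Hardy-Littlewood maximal operator on the sphere. Thus $\beta^2\leq d+C_\lambda\mathcal Mb$ on $S^{n-1}$. The $L_2$ maximal inequality gives (\ref{beta}).

Let $\beta_H(x)^4$ be the mean of $\beta^4$ over the orbit of $x$ under the rotations of $H$, and put
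$$\Psi(x)=\frac{\beta_H(x)^2}{\beta_H(x)+\lambda|x''|}.$$
Then $\beta_H$ is $\lambda$-Lipschitz and $\Psi$ is $2\lambda$-Lipschitz. For fixed $x\in S^{n-1}$, the probability that $|x''|\leq s$ is at most $Cs^2$. Using (\ref{beta}), $\beta_H\geq\sqrt d$ and the Cauchy-Schwarz inequality, we obtain
\begin{align}
\Ex\int\Psi\,d\sigma&\leq\frac1\lambda\Big(\Ex\int\frac{\beta^4}{|x''|}d\sigma\Big)^{1/2}\Big(\Ex\int\frac{d\sigma}{|x''|}\Big)^{1/2}\leq C_\lambda d,\label{psi1}\\
\Ex\int\Psi^2\,d\sigma&\leq\Ex\int\frac{\beta^4}{d+\lambda^2|x''|^2}\,d\sigma\leq C_\lambda d^2\log(1/d).\label{psi2}
\end{align}

{\it Step 2: one section.} Let $y\in\partial S_HK$, $A=K_{y'}$ and $\varrho=|y''|=\vr(A)$. We claim that, with an absolute constant $C_0$,
\begin{equation}\label{disp}
D(y):=\|\gamma_A-\varrho e^{it}\|_2\leq C_0\Psi(y).
\end{equation}
It suffices to bound $D(y)$ by a multiple of $\min\{\beta_H(y),\beta_H(y)^2/\varrho\}$. Put $M=\max_{z\in A}|z|\geq\varrho$. If $\beta_H(y)\geq\lambda_0M$, the bound follows from $D(y)\leq2M$.

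Otherwise $\beta(y',z)\leq3\lambda_0M$ for all $|z|\leq M$. Hence
$$\big||y'|^2+|z|^2-1\big|\leq9\lambda_0^2M^2\qquad\text{if }|z|\leq M\text{ and }(y',z)\in\Sigma.$$
Applied to a farthest point of $A$, this gives $1-|y'|^2=R^2$ with $|R^2-M^2|\leq9\lambda_0^2M^2$. Consequently the points $(y',z)$ with $|z|\leq3M/4$ lie in $B_n\setminus\Sigma\subset K$. So Lemma \ref{conj} applies to $\gamma_1=\gamma_A$.

The conclusion of that lemma trivially holds for $\gamma_2=\rho_A(e^{it})e^{it}$ as well. Also $|\varrho-R|\leq\|\gamma_2-Re^{it}\|_2$, since $\varrho=\|\gamma_2\|_2$. Pointwise,
$$\big||\gamma_i|^2-R^2\big|\leq\beta(y',\gamma_i)^2\leq2\beta(y',\varrho e^{it})^2+4\lambda^2M|\gamma_i-\varrho e^{it}|.$$
With $D_i=\|\gamma_i-\varrho e^{it}\|_2$, we conclude that
$$D_1+D_2\leq CM^{-1}\beta_H(y)^2+C\lambda^2(D_1+D_2),$$
where $C$ is absolute. For small $\lambda_0$ the last term is absorbed. Since $M\geq\max\{\varrho,\beta_H(y)\}$, this proves (\ref{disp}).

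{\it Step 3: iteration.} By Lemma \ref{contr}, there is $\vartheta=\vartheta(n)<1$ such that $I(S_HK)\leq\vartheta^2d^2$ with probability at least $c$. Fix $\lambda$ so that $(1+2C_0\lambda)\vartheta<1$. By Markov's inequality, (\ref{psi1}) and (\ref{psi2}), we can choose $H$ with
$$I(S_HK)\leq\vartheta^2d^2,\qquad\|\Psi\|_{L^q(\sigma)}\leq C\ell_q(d)\quad(q=1,2),$$
where $\ell_1(d)=d$ and $\ell_2(d)=d\sqrt{\log(1/d)}$.

Let $\tilde\nu$ be any probability measure on $\partial S_HK$. Let $\bar\nu$ be its average over the rotations of $H$, and $\nu$ its lift. Then $W_q(\bar\nu,\sigma)\leq W_q(\tilde\nu,\sigma)$. The map $(y',\varrho e^{it})\mapsto(y',\gamma_{K_{y'}}(t))$ sends $\bar\nu$ to $\nu$. By (\ref{disp}) and the Lipschitz bound for $\Psi$,
$$W_q(\nu,\sigma)\leq W_q(\bar\nu,\sigma)+C_0\|\Psi\|_{L^q(\bar\nu)}\leq(1+2C_0\lambda)W_q(\tilde\nu,\sigma)+C\ell_q(d).$$
Repeating the choice of plane gives iterated symmetrals $K_j$ with $I(K_j)\leq\vartheta^{2j}d^2$. The radial projection of $\sigma$ onto $\partial K_N$ is within $W_2$ distance $C\vartheta^Nd$ of $\sigma$. Lift it successively to a measure $\nu_N$ on $K$. Then
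$$W_q(\nu_N,\sigma)\leq C\sum_{j=0}^N(1+2C_0\lambda)^j\ell_q(\vartheta^jd)\leq C\ell_q(d).$$
By Lemma \ref{lift}, any weak limit of $(\nu_N)$ is admissible.
\end{proof}

\section{Proof of the main theorems}

For $y'\in K'$, let $\chi(y')=\min\{1,\operatorname{dist}(y',H^\perp\setminus K')\}$. When $n=2$ we have $H^\perp=\{0\}$ and $\chi=1$.

\begin{pro}\label{gain}
If $K$ is isotropic, there are a plane $H$ and an admissible measure $\tilde\nu$ for $S_HK$ such that
\begin{equation}\label{gaineq}
\int\eta(K_{y'})^2\chi(y')\,d\tilde\nu(y)\geq cI(K).
\end{equation}
\end{pro}

\begin{proof}
Put $d^2=I(K)$. We may assume $d>0$.

{\it Case 1: $d\leq d_0$.} For $|y'|\leq1/2$, let $R=(1-|y'|^2)^{1/2}$ and $b_{y'}(t)=b(y',Re^{it})$. Let $N(y')=\|b_{y'}\|_2$, and let $V(y')$ be the $L_2$ distance of $b_{y'}$ from the trigonometric polynomials of degree at most $2$. Put $U=\{x\in S^{n-1}:|x'|\leq1/4\}$. We first show that
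\begin{equation}\label{lin2}
\Ex\int_UV(x')^2\,d\sigma(x)\geq cd^2.
\end{equation}

The left side is a bounded $O(n)$-invariant quadratic form in $b\in L^2(\sigma)$. By Schur's lemma it equals $\sum q_k\|b_k\|_2^2$, where $b_k$ is the component of $b$ in the space $\mathcal H_k$ of spherical harmonics of degree $k$. To compute the trace on $\mathcal H_k$, fix $H$ and take a complex orthonormal basis of harmonics $Y$ that the rotations of $H$ multiply by characters $e^{imt}$. Then
$$q_k\dim\mathcal H_k=\sum_{Y:\,|m|\geq3}\int_U|Y|^2\,d\sigma.$$
For $k\geq3$ this is positive, as the harmonic $(x'')^k$ shows. The sum of $|Y|^2$ over the whole basis is the constant $\dim\mathcal H_k$. For $n\geq3$, each value of $m$ occurs $O(k^{n-3})$ times, while $\dim\mathcal H_k$ has order $k^{n-2}$. For $n=2$, only $m=\pm k$ occur. Hence $q_k\to\sigma(U)>0$, and $\inf_{k\geq3}q_k>0$.

Since $K$ is isotropic, $\int(\rho_K^{n+k}-1)Y\,d\sigma=0$ for $Y\in\mathcal H_k$ and $k\leq2$. As $\rho_K=(1+b)^{-1/2}$, Taylor expansion gives $\|b_k\|_2\leq Cd^2$ for $k\leq2$. Together with $\|b\|_2\geq cd$, this proves (\ref{lin2}). Fix a plane $H$ for which $\int_UV^2d\sigma\geq cd^2$.

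Next we compare $V$ with $\eta$. Let $L=\operatorname{Lip}(b|_{2B_n})$, $|y'|\leq1/2$, $\gamma=\gamma_{K_{y'}}$ and $\zeta=\gamma-Re^{it}$. Then $|\gamma|^2-R^2=-b(y',\gamma)$. Lemma \ref{conj} gives $\|\zeta\|_2\leq C(N(y')+L\|\zeta\|_2)$, so $\|\zeta\|_2\leq CN(y')$ by (\ref{lip}). Moreover,
$$\big|b_{y'}+2R\operatorname{Re}(e^{-it}\zeta)\big|\leq|\zeta|^2+L|\zeta|.$$
The function $e^{-it}\zeta$ is $\sum_{j\geq2}a_je^{-i(j+1)t}$ plus a trigonometric polynomial of degree at most $2$. By Rad\'o's theorem, $\|\zeta\|_\infty\to0$ uniformly as $d\to0$. Therefore
$$V(y')\leq2\eta(K_{y'})+\varepsilon N(y'),$$
where $\varepsilon\to0$ as $d_0\to0$.

Let $\tilde\nu$ be given by Proposition \ref{near} for $S_HK$, and let $(X,Y)$ be a $W_2$-optimal coupling of $\sigma$ and $\tilde\nu$. The functions $V$ and $N$ are $CL$-Lipschitz and bounded by $CL$. If $X\in U$ and $|Y'|>1/2$, then $|X-Y|\geq1/4$. So, whenever $X\in U$,
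$$V(X')\leq2\eta(K_{Y'})\mathbf 1_{\{|Y'|\leq1/2\}}+\varepsilon N(X')+CL|X-Y|.$$
Square and integrate over $\{X\in U\}$. By (\ref{lip}) and Proposition \ref{near},
$$cd^2\leq C\int_{\{|y'|\leq1/2\}}\eta(K_{y'})^2\,d\tilde\nu+C\varepsilon^2d^2+Cd^{2+1/n}\log(1/d).$$
For small $d_0$ the last two terms are absorbed. Since $\chi\geq1/4$ for $|y'|\leq1/2$, we obtain (\ref{gaineq}).

{\it Case 2: $d>d_0$.} As $I(K)\leq C$, it suffices to bound the integral below by a positive constant. Suppose that this is impossible. Then there are isotropic bodies $K_j\to K$ with $I(K_j)>d_0^2$, for which the integral tends to $0$ for all choices of $H$ and $\tilde\nu$.

The limit $K$ is isotropic and is not a ball, so it is not an ellipsoid. By \cite[Section 16]{Bus}, some planar section through an interior point of $K$ is not an ellipse, and the same is true for nearby planes. By the Ewald-Larman-Rogers theorem \cite[Section 2.3]{Sch}, almost no direction is parallel to a segment in $\partial K$. We can thus choose $H$ and $y_0'\in\operatorname{int}K'$ so that $K_{y_0'}$ is not an ellipse and all sections over $\partial K'$ have zero area.

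By Lemma \ref{lift}, each $S_HK_j$ has an admissible measure. A subsequence of these converges to an admissible measure $\tilde\nu$ for $S_HK$. The integrands in (\ref{gaineq}) converge locally uniformly on $\operatorname{int}K'$. Hence $K_{y'}$ is an ellipse whenever $y\in\operatorname{supp}\tilde\nu$ and $\varrho(y')>0$.

By (\ref{supp}), a point $(y_0',y_0'')$ with $|y_0''|=\varrho(y_0')$ is a convex combination $\sum\lambda_iy_i$ of points of $\operatorname{supp}\tilde\nu$, with all $\lambda_i>0$. Since $K_{y_0'}\supset\sum\lambda_iK_{y_i'}$,
$$0<\varrho(y_0')\leq\sum\lambda_i\varrho(y_i')\leq\vr\Big(\sum\lambda_iK_{y_i'}\Big)\leq\varrho(y_0').$$
Some $K_{y_i'}$ therefore has positive area and is an ellipse. By the equality case of the Brunn-Minkowski inequality, $K_{y_0'}$ is homothetic to it. This is a contradiction.
\end{proof}

In the rest of this section we normalize $f$ so that $|G|=1$, $r=1$, and $K-v$ is isotropic, where $K=B_\phi(f)$ and $v$ is its centroid. Thus $E$ is a ball. Put $d^2=I(K-v)$ and $\delta=\delta_\phi(f)$.

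\begin{pro}\label{ball}
With this normalization, $d^2\leq C\delta$.
\end{pro}

\begin{proof}
Proposition \ref{gain} and a translation give a plane $H$ and an admissible measure $\tilde\nu$ for $S_HK$ with $\int\eta(K_{y'})^2\chi\,d\tilde\nu\geq cd^2$. Put $g=S_Hf$. Apply Lemma \ref{fiber} to $g$ and $\tilde\nu$, with the whole space $\R^n$ as the subspace, $\varrho=1$ and $\kappa=0$. Its hypothesis holds by (\ref{fmp}) and admissibility. Since $g^\star=f^\star$,
\begin{equation}\label{avg}
1-\delta=F_{f^\star}(e_1)\leq\int F_g\,d\tilde\nu.
\end{equation}

Now let $y'\in\operatorname{int}K'$ and $|y''|=\varrho(y')$. Apply Lemma \ref{fiber} to $f$, the plane $H$ and the measure $\nu_{K_{y'}}$, using Lemma \ref{plane} and (\ref{fmp}). As $F_f\leq1$ on $K$, we get
\begin{equation}\label{sec}
(1+\kappa)F_g(y)\leq1+\kappa F_g(y',0)
\end{equation}
for every constant $\kappa$ between $0$ and $\frac12\min\{1,\eta(K_{y'})^2/\varrho(y')^2\}$.

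The function $F_g$ is convex, lower semicontinuous and invariant under the rotations of $H$. So the choice $\kappa=0$ gives $F_g\leq1$ on $S_HK$. Since $0\in K$ and $\operatorname{diam}K\leq C$, we have $(1+c\chi(y'))y'\in K'$. As $F_g(0)=0$, convexity yields $F_g(y',0)\leq1-c\chi(y')$. The largest permitted $\kappa$ in (\ref{sec}) is at least $c\,\eta(K_{y'})^2$. Hence
$$F_g(y)\leq1-c\,\eta(K_{y'})^2\chi(y')\qquad\text{for all }y\in S_HK.$$
Inserting this in (\ref{avg}) gives $\delta\geq cd^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} The first term in (\ref{main}) is at most $Cd^2\leq C\delta$. The second is at most $4(1-\delta)\leq4$, so we are done if $d>d_0$.

Let $d\leq d_0$. Proposition \ref{near} gives an admissible measure $\nu_0$ for $K-v$ with $W_1(\nu_0,\sigma)\leq Cd$. (If $d=0$, take $\nu_0=\sigma$.) Let $\nu$ be its translate by $v$. For $0<\tau<1$ put $Z=M_\tau(\nu_0)/m_n(\tau)$, and write $\vr(Z)=1+\varepsilon$ with $\varepsilon\geq0$. We claim that
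\begin{equation}\label{Z}
\alpha(Z,B_n)\leq C(d+\min\{\varepsilon,1\}).
\end{equation}

By symmetry we may assume $\tau\leq1/2$, so that $\tau\leq Cm_n(\tau)$. Let $(X,Y)$ be a $W_1$-optimal coupling of $\sigma$ and $\nu_0$. For $\xi\in S^{n-1}$, consider the event that $X$ lies in the cap of measure $\tau$ centered at $\xi$. The integral of $Y$ over this event belongs to $M_\tau(\nu_0)$, and the integral of $X$ is $m_n(\tau)\xi$. By Fubini's theorem,
$$\int\operatorname{dist}(\xi,Z)\,d\sigma(\xi)\leq\frac{\tau}{m_n(\tau)}W_1(\nu_0,\sigma)\leq Cd.$$
The integrand is $1$-Lipschitz, so for small $d_0$ it is at most $1/2$ everywhere. Thus $Z\supset\frac12B_n$, and $(\|\xi\|_Z-1)_+\leq2\operatorname{dist}(\xi,Z)$. Polar coordinates give $|B_n\setminus Z|\leq Cd$, which implies (\ref{Z}).

By (\ref{fmp}), (\ref{Z}) and the triangle inequality for $\alpha$, every set $L$ of finite perimeter and finite positive volume satisfies
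$$\frac{P_{\pm M_\tau(\nu)}(L)}{m_n(\tau)P(L^\star)}\geq1+\varepsilon+c\,\alpha(L,\pm Z)^2\geq1+\big(c\,\alpha(L,B_n)^2-Cd^2\big)_+.$$
Since $w_n\leq m_n$, Lemma \ref{fiber} applies with $H=\R^n$, $\varrho=1$ and $\kappa(h)=(c\,\alpha([f]_h,B_n)^2-Cd^2)_+$. It yields
$$\int(1+\kappa(f^\star))\,\phi(\partial_1f^\star)\,dx\leq\int F_f\,d\nu\leq1.$$
Therefore
$$c\int\alpha([f]_{f^\star(x)},B_n)^2\phi(\partial_1f^\star)\,dx\leq\delta+Cd^2\leq C\delta.$$
Optimality is shown in Remark \ref{sharp}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} Here constants may depend on $n$, $\phi$ and $f^\star$. We may assume that $\delta$ is small. Then the original radius $r$ lies in a compact subset of $(0,\infty)$ determined by these data, so the normalization is harmless. Also $d\leq C\sqrt\delta\leq d_0$. Let $\nu$ be as in the preceding proof, and write $|\nabla f^\star|=s(f^\star)$.

{\it Step 1: the length of the gradient.} Let $Q_\xi$ and $Q$ be the nonincreasing quantile functions on $(0,1)$ of $y\cdot\xi$ under $\nu$ and of $\theta_1$ under $\sigma$. Then $h_{M_\tau(\nu)}(\xi)=\int_0^\tau Q_\xi$. In Lemma \ref{fiber} with $H=\R^n$, $\varrho=1$ and $\kappa=0$, the two sides of (\ref{point}) therefore differ by
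$$\int_0^1\Big((Q_{\nabla f}-a)_+-\mathbf 1_{\{s(f)Q>a\}}(Q_{\nabla f}-a)\Big)\,d\tau.$$
The integrand is nonnegative, and it equals $|Q_{\nabla f}-a|$ if $a$ lies strictly between $Q_{\nabla f}$ and $s(f)Q$. Keep this term in the proof of the lemma and integrate as in (\ref{rep}). This gives
$$\int_G\int_0^1\mathcal B\big(Q_{\nabla f}(\tau),s(f)Q(\tau)\big)\,d\tau\,dx\leq\delta,$$
where $\mathcal B(p,q)$ is the integral of $|p-a|\,d\phi''(a)$ over the open interval between $p$ and $q$.

Let $J=\{1/4\leq Q\leq1/2\}$, or $J=\{1/4\leq-Q\leq1/2\}$ if (a) holds on $(-\infty,0)$. By (a) or (b), $\phi''\geq c$ on a fixed neighborhood of the values $q=s(f)Q(\tau)$, $\tau\in J$. For these values, $\mathcal B(p,q)\geq c\min\{|p-q|^2,|p-q|\}$. By the Cauchy-Schwarz inequality,
$$\int_G\int_J|Q_{\nabla f}-s(f)Q|\,d\tau\,dx\leq C\sqrt\delta.$$
The bound on $W_1(\nu_0,\sigma)$ gives $\int_0^1|Q_\xi-v\cdot\xi-|\xi|Q|\,d\tau\leq Cd|\xi|$. Since $1$ and $Q$ are linearly independent on $J$, the integral over $J$ above is at least $c\,||\nabla f|-s(f)|-Cd|\nabla f|$. As $d$ is small and $s$ is bounded, we obtain
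\begin{equation}\label{grad}
\int_G\big||\nabla f|-s(f)\big|\,dx\leq C\sqrt\delta.
\end{equation}

{\it Step 2: a common center.} Let $R$ be the radius of $G^\star$, and write $f^\star(x)=\psi(|x|)$. On $[0,R]$ the function $\psi$ is Lipschitz and strictly decreasing. Put $u=\psi^{-1}\circ f:\R^n\to[0,R]$. Then $|\nabla u|=|\nabla f|/s(f)$ and $s(f)\geq cu$ a.e. on $\{0<u<R\}$. By (\ref{grad}), the function $w=u\,(|\nabla u|-1)_+$ satisfies $\int w\leq C\sqrt\delta$.

By Theorem \ref{T1}, there is $r_1\in(R/4,R/2)$ such that, after a translation of $f$, the set $S=\{u<r_1\}\triangle r_1B_n$ has volume at most $C\sqrt\delta$. Let $\ell(\theta)$ be the measure of $\{t\in(r_1/2,2r_1):t\theta\in S\}$. Then $\int\ell\,d\sigma\leq C\sqrt\delta$. For almost every $\theta$ and all $0<t<R$, we claim that
\begin{equation}\label{ray}
\big(u(t\theta)-t\big)_+\mathbf 1_{\{t>r_1\}}+\big(t-u(t\theta)\big)_+\mathbf 1_{\{t<r_1\}}\leq C\ell(\theta)+\frac Ct\int_{t/8}^Rw(t'\theta)\,dt'.
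\end{equation}

This is trivial if $\ell(\theta)\geq r_1/4$. Otherwise there are $t_-\leq r_1\leq t_+$, within $2\ell(\theta)$ of $r_1$, with $u(t_-\theta)\leq r_1\leq u(t_+\theta)$. For $t>r_1$, integrate the bound $|\nabla\max\{u,r_1\}|\leq1+w/r_1$ along the ray from $t_-$ to $t$. For $t<r_1$, integrate $|\nabla\max\{u,t/2\}|\leq1+2w/t$ from $t$ to $t_+$, and use $(t-u)_+\leq2(t-\max\{u,t/2\})_+$. This proves (\ref{ray}).

Put $u_0(x)=\min\{|x|,R\}$. Integrate (\ref{ray}) against $t^{n-1}dt\,d\sigma$ and use $|S|\leq C\sqrt\delta$. We get
$$\int\big(\max\{u,r_1\}-\max\{u_0,r_1\}\big)_+dx+\int\big(\min\{u_0,r_1\}-\min\{u,r_1\}\big)_+dx\leq C\sqrt\delta.$$
Both differences in parentheses have integral zero, since $R-u$ and $R-u_0$ are equimeasurable. Their negative parts thus satisfy the same bound, and $\|u-u_0\|_1\leq C\sqrt\delta$. As $\psi$ is Lipschitz, $\|f-f^\star\|_1\leq C\sqrt\delta$. Undoing the normalization produces the map $T$. \qed

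\begin{rem}\label{sharp}
Fix any $\phi$. Let $K_\varepsilon$ have volume $\omega_n$ and radial function proportional to $1+\varepsilon Y$, where $Y\neq0$ is a spherical harmonic of degree $4$. To first order, the radial functions of ellipsoids near $B_n$ are polynomials of degree at most $2$. Hence $\alpha(K_\varepsilon)\geq c|\varepsilon|$ for small $\varepsilon$.

Let $f_\varepsilon=(1-\|x\|_{K_\varepsilon}^2)_+$ on $G=\operatorname{int}K_\varepsilon$. Its rearrangement does not depend on $\varepsilon$, and its level sets are dilates of $K_\varepsilon$. Put $\tilde\phi(t)=n\int_0^1\phi(ts)s^{n-1}ds$. Integrate radially, take the direction of the gradient as the variable, and rotate $y$ to the first axis. This gives
$$F_{f_\varepsilon}(y)=\int\tilde\phi(a\theta_1)\,w\,d\sigma(\theta),$$
where $a,w>0$ are smooth in $(\varepsilon,y,\theta)$, locally in $y\neq0$. The function $t\tilde\phi'(t)=n(\phi(t)-\tilde\phi(t))$ is locally Lipschitz, so $F_{f_\varepsilon}(y)$ is $C^{1,1}$ in $(\varepsilon,y)$. By the implicit function theorem, $\delta_\phi(f_\varepsilon)$ is $C^{1,1}$ in $\varepsilon$. It is nonnegative and vanishes at $0$, so it is $O(\varepsilon^2)$.

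On the other hand, $\|f_\varepsilon\circ T-f_\varepsilon^\star\|_1\geq c|\varepsilon|$ for all $T$, by integration over the levels. Hence the exponents in Theorems \ref{T1} and \ref{T2} are optimal.
\end{rem}

\section{Stability of the Orlicz-Petty projection inequality for star bodies}

Let $K$ be a star body with positive Lipschitz radial function. Following \cite{LYZ10,Lin}, its polar Orlicz projection body is
$$\Pi_\phi^*K=\left\{y:\ \int_{\partial K}\phi\Big(\frac{y\cdot v_K(x)}{x\cdot v_K(x)}\Big)\,x\cdot v_K(x)\,d\mathcal H^{n-1}(x)\leq n|K|\right\}.$$

\begin{cor}\label{C1}
There is $c=c(n,\phi)>0$ such that every such $K$ satisfies
$$\frac{|\Pi_\phi^*K|}{|K|}\leq\big(1-c\,\alpha(K)^2\big)\frac{|\Pi_\phi^*B_n|}{|B_n|}.$$
\end{cor}

\begin{proof}
Assume $|K|=\omega_n$, and let $f=(1-\|x\|_K)_+$ on $G=\operatorname{int}K$. Integration over the dilates of $\partial K$ gives $B_\phi(f)=-\Pi_\phi^*K$. Also $F_{f^\star}(te_1)=\bar\phi(t):=\int\phi(t\theta_1)d\sigma$. All level sets of $f$ are dilates of $K$. With $r=\vr(\Pi_\phi^*K)$ and $r^\star=\vr(\Pi_\phi^*B_n)$, Theorem \ref{T1} gives
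\begin{equation}\label{petty}
\bar\phi(r)\big(1+C_n^{-1}\alpha(K)^2\big)\leq1=\bar\phi(r^\star).
\end{equation}
Since $\bar\phi$ is increasing and Lipschitz on $[0,r^\star]$, we get $r^\star-r\geq c\,\alpha(K)^2$.
\end{proof}

Because $C_n$ does not depend on $\phi$, we may also pass to degenerate limits. Let $\Omega(K)$ denote affine surface area. For origin-symmetric bodies, the next result is due to B\"or\"oczky, Patsalos and Saroglou \cite{BPS}.

\begin{cor}
Every convex body $K$ with $|K|=\omega_n$ satisfies $\Omega(K)\leq(1-c\,\alpha(K)^2)\,\Omega(B_n)$, with $c=c(n)>0$.
\end{cor}

\begin{proof}
Assume $0\in\operatorname{int}K$, and take $\phi(s)=\omega_nt^{-1}(s-1)_+$ with $t>0$. Then $\Pi_\phi^*K$ is the illumination body $K^t=\{y:|\operatorname{conv}(K\cup\{y\})\setminus K|\leq t\}$. Werner \cite{Wer} proved that $t^{-2/(n+1)}(|K^t|-|K|)$ tends to a positive dimensional multiple of $\Omega(K)$ as $t\to0$. Hence $(r-1)/(r^\star-1)\to\Omega(K)/\Omega(B_n)$. As $r\downarrow1$, the function $t\bar\phi(r)$ is asymptotic to a dimensional multiple of $(r-1)^{(n+1)/2}$. So (\ref{petty}) becomes
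$$\big(\Omega(K)/\Omega(B_n)\big)^{(n+1)/2}\big(1+C_n^{-1}\alpha(K)^2\big)\leq1.\qedhere$$
\end{proof}

\section{The Euclidean and affine P\'olya-Szeg\H{o} deficits}

\noindent{\bf Proof of Theorem \ref{T3}.} The left inequality follows from Jensen's inequality and the affine invariance of $\E_p$. For the right one, first let $f\in C_c^\infty(\R^n)$, and apply Proposition \ref{ball} to $|f|$ with $\phi(t)=|t|^p$. The body $K$ is origin-symmetric. After a linear change of variables and a scaling, it is therefore isotropic. Then $c\leq\rho_K\leq C$ and $\int\rho_K^nd\sigma=1$. Taylor expansion of $s\mapsto s^{-p/n}$ at $1$ gives
$$\frac{\|\nabla f\|_p^p}{\E_p(f)^p}=\int\rho_K^{-p}\,d\sigma\leq1+C(n,p)\|\rho_K^n-1\|_2^2\leq1+C(n,p)\,\delta_\phi(|f|).$$
Use (\ref{def}) with $q=p$, and $\E_p(f^\star)=\|\nabla f^\star\|_p$. For some $C=C(n,p)\geq1$ we obtain
\begin{equation}\label{trans}
\inf_{T\in SL(n)}\|\nabla(f\circ T)\|_p+(C-1)\|\nabla f^\star\|_p\leq C\,\E_p(f).
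\end{equation}

For general $f$, mollification and cut-off give $f_j\in C_c^\infty(\R^n)$ converging to $f$ in $L^p$, or in $L^{n/(n-1)}$ in the case of bounded variation. They can be chosen so that the norms $v\mapsto\|\nabla_vf_j\|_p$ converge, hence uniformly on the sphere, to the corresponding norm for $f$. The first and last terms of (\ref{trans}) are determined by this norm and depend continuously on it. The middle term is lower semicontinuous. So (\ref{trans}) holds for $f$. \qed

\medskip
By (\ref{trans}), for every number $S\leq\|\nabla f^\star\|_p$,
\begin{equation}\label{S}
\inf_{T\in SL(n)}\|\nabla(f\circ T)\|_p-S\leq C(n,p)\big(\E_p(f)-S\big).
\end{equation}
Put $n'=n/(n-1)$. Let $\Lambda_{p,q}(G)$ and $\Lambda^{\mathcal A}_{p,q}(G)$ be the infima of $\|\nabla f\|_p^p$ and of $\E_p(f)^p$, respectively, over $f\in W_0^{1,p}(G)$ with $\|f\|_q=1$.

\begin{cor}\label{C3}
{\rm(i)} If $f$ has finite total variation and $\|f\|_{n'}=1$, then
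$$\inf_g\|f-g\|_{n'}^{n'}\leq C(n)\left(\frac{\E_1(f)}{n\omega_n^{1/n}}-1\right)^{1/2},$$
where $g$ runs over the multiples of characteristic functions of ellipsoids with $\|g\|_{n'}=1$.

{\rm(ii)} Let $p>1$ and $q\geq1$, with $q<np/(n-p)$ if $p<n$. For every nonempty bounded open set $G$,
$$\Lambda^{\mathcal A}_{p,q}(G)\geq\big(1+c(n,p,q)\,\alpha(G)^2\big)\Lambda_{p,q}(G^\star).$$
\end{cor}

\begin{proof}
The same statements, with the Euclidean energy in place of the affine one and balls in place of ellipsoids, are proved in \cite{FMP13} and \cite{FZ}, respectively. Apply them to $f\circ T$ and $T^{-1}G$. Then use (\ref{S}) with $S=n\omega_n^{1/n}$ in (i), and with $S=\Lambda_{p,q}(G^\star)^{1/p}$ in (ii).
\end{proof}

Part (i) was proved in \cite{Nguyen} with the exponent $1/(1680n)$, and the exponent $1/2$ was conjectured there. Part (ii) was proved in \cite{MS} for $p=2$, and with the exponent $1680(n+p)$ in place of $2$ for $p\neq2$.

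\end{document}
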